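# A One-Loop Sum Rule for Rare B-Decays with Arbitrary Vector-Like Quarks

Claude

*Autonomous unpublished manuscript*

## Abstract

It has been proposed that loops of a down-type singlet vector-like quark (VLQ) can raise $\mathcal B(B^+\to K^+\nu\bar\nu)$ to $2.4\times10^{-5}$, close to the Belle II result. We examine this question for any number of VLQs in any representations.

We compute the difference between the $b\to s\nu\bar\nu$ coefficient and the axial $b\to s\mu^+\mu^-$ coefficient completely at one loop, with tree-level flavor-changing $Z$ couplings included. The result is ultraviolet finite, gauge independent, and exact in the heavy masses and mixing angles. We also give its $O(\alpha_s)$ correction, apart from that of a small photon term.

The sum rule bounds $B\to K\nu\bar\nu$ by the measured $B\to K\mu^+\mu^-$ rate, with no assumption about $C_9$ or charm loops. At leading order in $v^2/M_{\rm VLQ}^2$, and with stated limits on the gauge couplings of the known quarks, all such models obey $\mathcal B(B^+\to K^+\nu\bar\nu)<1.0\times10^{-5}$. A single down-type singlet gives at most 1.24 times the Standard Model rate. We also show that the Higgs-loop term behind a recent upper limit on the VLQ mass cancels against an omitted diagram.

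## 1. Introduction

The Standard Model (SM) does not explain the number of quarks or the pattern of their mixing. VLQs are among its simplest extensions. They mix with ordinary quarks and generate flavor-changing neutral currents (FCNCs) at tree level, so rare $B$ decays can probe them beyond the reach of direct searches.

Belle II finds $\mathcal B(B^+\to K^+\nu\bar\nu)=(2.3\pm0.7)\times10^{-5}$ [3], about five times the SM value [4]. The work most relevant to a VLQ interpretation is the following.

- Bibi [1] added Higgs loops to the tree amplitude of a down-type singlet $D$ and obtained $2.4\times10^{-5}$. The loop amplitude was left ultraviolet divergent.
- Ahmady, Bibi and Sandapen [2] later found that this model cannot fit the muon and neutrino modes together. They kept a loop term proportional to $U_{sb}M_D^2/M_W^2$ and inferred an upper limit on $M_D$.
- The correlation between the two modes under modified $Z$ couplings is well known [5], and has been studied for individual VLQ representations [6]. It rests on treating the semileptonic box diagrams as standard.
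- One-loop matching is available at dimension six [7]. It has been used to connect $t\to cZ$ with $B$ decays for particular VLQs [8].
- Bishara, Brod, Gorbahn and Moldanazarova [9] gave generic one-loop coefficients with full mass dependence. They assume that the tree-level FCNC vanishes, which excludes the model of [1].

To our knowledge, there is no one-loop relation between the two modes that allows tree-level FCNCs and is exact in the masses and mixings. We derive one, eq. (15), and turn it into the bounds (23), (26) and (27).

Three ideas are borrowed. The cancellation of the $Z$ penguin in $X-Y$ is familiar in the SM [10]. Flavor-diagonal versions of our boxes occur in neutral-current scattering [11]. The cancellation of form factors between the two $B\to K$ modes was exploited in [4,12].

Section 2 fixes the couplings and Section 3 classifies the diagrams. Section 4 derives the sum rule, and Section 5 compares it with data.

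## 2. The Standard Model Couplings

With $s_W=\sin\theta_W$ and $c_W=\cos\theta_W$, the gauge interactions are

$$
\mathcal L=\frac g{\sqrt2}\left(W^+_\mu\bar\psi\gamma^\mu T^+\psi+\text{h.c.}\right)+\frac g{c_W}Z_\mu\bar\psi\gamma^\mu(T^3-s_W^2Q)\psi+eA_\mu\bar\psi\gamma^\mu Q\psi . \tag{1}
$$

The gauge, Higgs and lepton sectors are standard throughout. In the matching we neglect external momenta and the masses of the leptons and of the five light quarks. Scalars then do not couple to the lepton line.

Let $\eta=+1$ for left-handed fields and $\eta=-1$ for right-handed ones. The leptons $f=\nu_L,\mu_L,\mu_R$ have $Z$ couplings $g_f=\frac12,\ -\frac12+s_W^2,\ s_W^2$. For every value of $s_W$,

$$
\sum_f\eta_fg_f=0,\qquad \sum_f\eta_fQ_f=0, \tag{2}
$$

$$
\sum_fg_f^2=\tfrac12(1-2s_W^2+4s_W^4),\qquad \sum_fg_fQ_f=\tfrac12(1-4s_W^2). \tag{3}
$$

## 3. Flavor Changing Neutral Currents

### 3.1 Effective Hamiltonian

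For quark chirality $\sigma=L,R$ we write

$$
\mathcal H_{\rm eff}=\frac{g^4}{16\pi^2M_W^2}\sum_{\sigma,f}c_f^\sigma\,O_f^\sigma,\qquad O_f^\sigma=(\bar s\gamma^\mu P_\sigma b)(\bar f\gamma_\mu P_ff).
$$

The neutrino coefficient is $X_\sigma=c^\sigma_{\nu_L}$ and the axial muon coefficient is $Y_\sigma=c^\sigma_{\mu_R}-c^\sigma_{\mu_L}$. Both include the CKM factors. In the usual notation, $\lambda_tC_L=-X_L/s_W^2$ and $\lambda_tC_{10}=-Y_L/s_W^2$, with $\lambda_t=V_{ts}^*V_{tb}$. We calculate

$$
\Delta_\sigma\equiv X_\sigma-Y_\sigma=\sum_f\eta_fc_f^\sigma . \tag{4}
$$

Through one loop there are three kinds of diagram:

1. single-boson exchange with a tree-level lepton vertex;
2. tree-level $Z$ exchange with a corrected lepton vertex;
3. boxes.

### 3.2 Penguin Diagrams

A diagram of the first kind has the form $Ag_f+BQ_f$, with $A$ and $B$ independent of $f$. By eq. (2) it does not contribute to $\Delta_\sigma$.

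This removes the tree amplitude, all $Z$ and photon penguins, the quark self-energies, the tadpoles and the gauge-boson self-energies. Since eq. (2) also holds for the bare $s_W$, the counterterms of the couplings and of the quark mixing drop out as well.

### 3.3 Lepton Vertex Corrections

At zero momentum transfer, attaching a $Z$ to a massless lepton propagator amounts to differentiating that propagator. For a virtual $Z$ or photon, the vertex correction therefore cancels the external-leg correction.

For a virtual $W$, let $f'$ be the doublet partner of $f$. The same identity gives

$$
\delta g_f=(g_{f'}-g_f)A_1+T^3_fA_2,\qquad \delta g_{\mu_R}=0, \tag{5}
$$

where $A_2$ comes from the $ZWW$ vertex. The integrals $A_{1,2}$ are the same for $\nu_L$ and $\mu_L$, because both are massless. Hence $\delta g_{\nu_L}+\delta g_{\mu_L}=0$, and the second kind of diagram also drops out. Neither cancellation depends on the gauge.

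### 3.4 Explicit Calculation of Box Diagrams

Consider an internal quark of mass $m$ and two bosons of masses $M_1$ and $M_2$. Let $G_\parallel$ and $G_\times$ be the products of the four couplings in the ladder and crossed diagrams. In Feynman gauge,

$$
i\mathcal M=\int\!\frac{d^dk}{(2\pi)^d}\,k_\alpha k^\beta\,
\frac{[\bar s\gamma^\nu\gamma^\alpha\gamma^\mu P_\sigma b]\,[\bar f(G_\times\gamma_\mu\gamma_\beta\gamma_\nu-G_\parallel\gamma_\nu\gamma_\beta\gamma_\mu)P_ff]}{k^2(k^2-m^2)(k^2-M_1^2)(k^2-M_2^2)} . \tag{6}
$$

The term with $m$ in the numerator is odd in $k$ and vanishes. For $M_1=M_2=M$, the formulas of the Appendix give

$$
\mathcal H_{\rm box}=\frac{h(m^2/M^2)}{32\pi^2M^2}\Big[5(G_\times-G_\parallel)-3\eta_\sigma\eta_f(G_\times+G_\parallel)\Big]O_f^\sigma, \tag{7}
$$

$$
h(x)=\int_0^\infty\!\frac{t\,dt}{(t+x)(t+1)^2}=\frac1{1-x}+\frac{x\ln x}{(1-x)^2}. \tag{8}
$$

The function $h$ decreases from $h(0)=1$ to $h(\infty)=0$.

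Ladder and crossed diagrams enter $\Delta_\sigma$ with equal weights. For neutral bosons this holds for each lepton. For $W$ bosons, one of $\nu_L,\mu_L$ has the ladder diagram and the other has the crossed one, and eq. (4) adds them.

The lepton line thus becomes $(\gamma_\mu\gamma_\beta\gamma_\nu-\gamma_\nu\gamma_\beta\gamma_\mu)k^\beta$. The bracket is totally antisymmetric, so contraction with $k^\mu$ or $k^\nu$ gives zero. The longitudinal parts of the propagators do not contribute, and $\Delta_\sigma$ is the same in every $R_\xi$ gauge.

## 4. Beyond the Standard Model

### 4.1 Vector-Like Quarks and the Extended CKM Matrix

We add any set of color-triplet VLQ multiplets, with all allowed masses and Yukawa couplings. In the mass basis, eq. (1) holds with $T^a=T^a_LP_L+T^a_RP_R$, where the matrices $T^a_\sigma$ obey the $SU(2)$ algebra.

Suppressing $\sigma$, we define

$$
\lambda_i=(T^+_{is})^*T^+_{ib},\qquad \kappa_j=(T^-_{js})^*T^-_{jb},\qquad U_{kl}=-2T^3_{kl}.
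$$

The quarks $i$ have charge $\frac23$, the quarks $j$ have charge $-\frac43$, and $k,l$ have charge $-\frac13$. The $sb$ element of $[T^+,T^-]=2T^3$ replaces CKM unitarity:

$$
\sum_i\lambda_i-\sum_j\kappa_j=U_{sb}. \tag{9}
$$

### 4.2 Vector-Like Quark Contribution in B-Decays

#### Tree level

$Z$ exchange gives $c_f=-8\pi^2g_fU_{sb}/g^2$, so that

$$
X^{\rm tree}=Y^{\rm tree}=-\frac{\pi s_W^2}{\alpha}U_{sb}\simeq-93\,U_{sb}. \tag{10}
$$

The two shifts have the same sign. They have opposite signs in the branching-ratio formulas used for the fit in [1].

#### WW boxes

Each internal quark has $G=g^4\lambda_i/4$ or $g^4\kappa_j/4$. With $x_i=m_i^2/M_W^2$, eq. (7) gives

$$
\Delta^{WW}_\sigma=-\tfrac34\eta_\sigma\Big[\sum_i\lambda_ih(x_i)+\sum_j\kappa_jh(x_j)\Big]. \tag{11}
$$

#### ZZ boxes

The quark coupling matrix is $\hat g=-\frac12U+\frac13s_W^2$, and $G_\parallel=G_\times=(g/c_W)^4g_f^2\,\hat g_{sk}\hat g_{kb}$. With $z_k=m_k^2/M_Z^2$ and eq. (3),

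$$
\Delta^{ZZ}_\sigma=-\eta_\sigma\zeta\Big[\sum_kU_{sk}U_{kb}h(z_k)-\tfrac43s_W^2U_{sb}\Big],\qquad 
\zeta=\frac{3(1-2s_W^2+4s_W^4)}{8c_W^2}. \tag{12}
$$

#### Zγ boxes

The photon can attach to $b$ or to $s$, and the internal quark is massless. The two attachments together give

$$
G_\parallel=G_\times=2\,\frac{g^2e^2}{c_W^2}\left(-\tfrac12U_{sb}\right)\left(-\tfrac13\right)g_fQ_f . \tag{13}
$$

The integral has an infrared pole, which is removed by the QED renormalization of the effective operators. In the scheme of the Appendix, $h$ is replaced by $\ln(M_Z^2/\mu^2)-\frac32$. Then

$$
\Delta^{Z\gamma}_\sigma=-\eta_\sigma\,\omega\,U_{sb},\qquad 
\omega=\tfrac12s_W^2(1-4s_W^2)\Big(\ln\frac{M_Z^2}{\mu^2}-\frac32\Big). \tag{14}
$$

There is no two-photon box, because the photon conserves flavor.

#### Total

Adding the three contributions gives the complete one-loop sum rule:

$$
\boxed{\begin{aligned}
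X_\sigma-Y_\sigma=-\eta_\sigma\Big\{&\tfrac34\sum_i\lambda^\sigma_ih(x_i)+\tfrac34\sum_j\kappa^\sigma_jh(x_j)\\
&+\zeta\sum_kU^\sigma_{sk}U^\sigma_{kb}h(z_k)+\big(\omega-\tfrac43s_W^2\zeta\big)U^\sigma_{sb}\Big\}.
\end{aligned}} \tag{15}
$$

The sums include both light and heavy quarks. At fixed mixing, no term grows with a VLQ mass.

Two checks are immediate.

- In the SM, eq. (15) gives $\frac34\lambda_t[1-h(x_t)]=-3\lambda_tB_0(x_t)$, the known value of $\lambda_t(X_0-Y_0)$ [10].
- At tree level $\lambda_tC_9=-(\pi/\alpha)(1-4s_W^2)U_{sb}$. Equation (14) then gives $dC_{10}/d\ln\mu=-(\alpha/\pi)C_9$, the known QED mixing [13].

#### QCD corrections

Gluons do not attach to leptons, so Sections 3.2 and 3.3 remain valid at $O(\alpha_s)$. The summed $WW$ and $ZZ$ boxes have the same Dirac structure, and QCD conserves flavor and parity. All their terms are therefore corrected by one replacement, $h\to\hat h$.

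The SM calculation [14] determines $\hat h(x)-\hat h(0)$. It gives $(X-Y)/\lambda_t=\frac34(1-h)+\frac{\alpha_s}{4\pi}D_1$, with

$$
\begin{aligned}
D_1(x)={}&-\frac{13x+3x^2}{(1-x)^2}+\frac{x-17x^2}{(1-x)^3}\ln x+\frac{3x+9x^2}{(1-x)^3}\ln^2x\\
&-\frac{6x\,{\rm Li}_2(1-x)}{(1-x)^2}-6xh'(x)\ln\frac{\mu_m^2}{M^2}.
\end{aligned}
$$

Here $\mu_m$ is the scale of the $\overline{\rm MS}$ quark mass and $M$ is the boson mass. An infinitely heavy quark at fixed couplings does not contribute to the convergent box, so $\hat h(\infty)=0$. Since $D_1(\infty)=-3$,

$$
\hat h(x)=h(x)-\frac{\alpha_s}{\pi}\Big[1+\tfrac13D_1(x)\Big]. \tag{16}
$$

The term $\frac43s_W^2\zeta$ in eq. (15) is multiplied by $\hat h(0)=1-\alpha_s/\pi$. This agrees with the factor known for the flavor-diagonal $ZZ$ box [11]. We do not compute the QCD correction to $\omega$.

### 4.3 The Down-Type Singlet

For one singlet, $U^R=0$ and $U^L=1-nn^\dagger$, with $n$ a unit vector. It follows that $U^2=U$ and $U_{sD}U_{Db}=-U_{sb}(1-U_{DD})$.

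Define $\lambda_0=-\lambda_u-\lambda_c$, which is measured in tree-level decays, and $h_t=h(x_t)$. Equations (9) and (15) give

$$
X-Y=\tfrac34(1-h_t)\lambda_0-U_{sb}\Big\{\tfrac34h_t+\omega+\zeta\Big[1-\tfrac43s_W^2+(1-U_{DD})\big(1-h(z_D)\big)\Big]\Big\}. \tag{17}
$$

Once $C_{10}$ is fixed, this is the full one-loop prediction for $C_L$ in the model of [1,2].

#### Higgs loop

A term proportional to $U_{sb}M_D^2/M_W^2$ could still be common to $X$ and $Y$. The couplings that might produce it are

$$
\mathcal L=-y_q\,\bar q_LD_R\,\frac{H+i\chi^0}{\sqrt2}+\text{h.c.},\qquad 
y_sy_b^*=-\frac{g^2M_D^2}{2M_W^2}U_{sb}(1-U_{DD}).
$$

As in [1,2], we use Feynman gauge and drop the $O(v^2/M_D^2)$ part of the $ZDD$ coupling, whose effect decouples.

In terms of the integrals $J_{SS'}$ of the Appendix, the $sb$ kinetic term receives $\frac12(J_{HH}+J_{\chi\chi})$, in units of $y_sy_b^*/16\pi^2$. In the same units, the contributions to $\hat g_{sb}$ are as follows.

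| $Z$ attached to | Contribution |
|---|---|
| the $D$ line | $\frac13s_W^2\cdot\frac12(J_{HH}+J_{\chi\chi})$ |
| the external legs | $(\frac12-\frac13s_W^2)\cdot\frac12(J_{HH}+J_{\chi\chi})$ |
| the scalar line, through $ZH\chi^0$ | $-\frac12J_{H\chi}$ |

The first row follows by differentiating the self-energy. The second is the field renormalization. The third uses the scalar vertex $-\frac12\cdot2k^\mu$, with weight $\frac12$ for each ordering of $H$ and $\chi^0$. This third diagram is absent from [1,2].

The rows add to $\frac14(J_{HH}+J_{\chi\chi}-2J_{H\chi})$, which is finite. Using $\delta X=\delta Y=8\pi^2\delta\hat g_{sb}/g^2$ and eq. (A3), we find for every $M_D$

$$
|\delta X|\le\frac{|U_{sb}|}{32M_W^2}\Big[M_H^2+M_Z^2-\frac{2M_H^2M_Z^2}{M_H^2-M_Z^2}\ln\frac{M_H^2}{M_Z^2}\Big]<0.008\,|U_{sb}|. \tag{18}
$$

This is below $10^{-4}$ of the tree amplitude. Both the divergence and the $M_D^2$ enhancement cancel, as decoupling requires. The upper limit on $M_D$ in [2] relies on that enhancement and therefore does not follow.

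### 4.4 General Representations

We now eliminate $\lambda_t$, which is not directly measured, using eq. (9). Equation (15) becomes

$$
\eta_\sigma\Delta_\sigma=\tfrac34(1-h_t)\lambda_0^\sigma-a_\sigma U^\sigma_{sb}-\zeta U^\sigma_{sd}U^\sigma_{db}-\rho_\sigma, \tag{19}
$$

where

$$
a_\sigma=\tfrac34h_t+\omega+\zeta\big(U^\sigma_{ss}+U^\sigma_{bb}-\tfrac43s_W^2\big),
$$

$$
\rho_\sigma=\tfrac34{\sum_i}'\lambda_i^\sigma\,[h(x_i)-h_t]+\tfrac34{\sum_j}'\kappa_j^\sigma\,[h(x_j)+h_t]+\zeta{\sum_k}'U^\sigma_{sk}U^\sigma_{kb}h(z_k).
$$

Primed sums run over the new quarks only. We measure the total mixing of $q=s,b$ with these quarks by

$$
\theta_q^2=\sum_\sigma{\sum_F}'\Big(|T^+_{\sigma,Fq}|^2+|T^-_{\sigma,Fq}|^2+\tfrac12|U^\sigma_{Fq}|^2\Big).
$$

Suppose the new quarks are heavier than 1 TeV. With the inputs of Section 5, $h_t=0.2797$, $h(x)\le0.0266$ and $h(z)\le0.033$. The three weights $\frac34|h-h_t|$, $\frac34(h+h_t)$ and $2\zeta h$ are then all below 0.23. The Cauchy–Schwarz inequality gives, with no expansion in the mixing,

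$$
|\rho_L|+|\rho_R|\le0.23\,\theta_s\theta_b . \tag{20}
$$

At order $v^2/M_{\rm VLQ}^2$, $\rho_\sigma$ can be expressed through couplings of the known quarks. The heavy $h$ terms are of higher order, so eq. (9) gives

$$
\rho_\sigma=\tfrac34h_t\,(\lambda_u+\lambda_c+\lambda_t-U_{sb})^\sigma .
$$

The right-handed $\lambda_{u,c,t}$ are of order $v^4/M_{\rm VLQ}^4$. For any VLQ content, the left-handed couplings depend on two Hermitian matrices $\epsilon_1,\epsilon_3$ of order $v^2/M_{\rm VLQ}^2$ [15]:

$$
V=V_0(1+\epsilon_3),\qquad U^L=1+\epsilon_3+\epsilon_1,\qquad U^u=1+V_0(\epsilon_3-\epsilon_1)V_0^\dagger .
$$

Here $V_0$ is unitary, and $U^u$ is $2T^3_L$ restricted to $u,c,t$. To this order $V^\dagger V-U^L=V^\dagger(U^u-1)V$, and therefore

$$
\rho_L=\tfrac34h_t\,\Omega,\qquad \rho_R=-\tfrac34h_tU^R_{sb},\qquad \Omega=[V^\dagger(U^u-1)V]_{sb}. \tag{21}
$$

The quantity $\Omega$ is limited mainly by searches for $t\to cZ$.

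### 4.5 Exclusive B-Decay $B\to K\nu\bar\nu$

The axial quark current does not contribute to $B\to K$. We therefore set $X_V=X_L+X_R$, and likewise $Y_V$ and $\Delta_V$. With a common function $\Phi(q^2)\propto|\vec p_K|^3f_+^2(q^2)$ and $\beta^2=1-4m_\mu^2/q^2$,

$$
\frac{d\mathcal B_{\nu\bar\nu}}{dq^2}=3|X_V|^2\Phi,\qquad 
\frac{d\mathcal B_{\mu\mu}}{dq^2}\ge\tfrac12\beta^3|Y_V|^2\Phi . \tag{22}
$$

The right side of the inequality is the spin-one part of the rate from the axial muon current. After angular integration it interferes neither with the vector current nor with spin-zero amplitudes. The contributions of $C_7$, $C_9$, charm loops and Higgs exchange can thus only add to it. We neglect long-distance QED corrections and, like Belle II, treat the $\tau$-mediated decay as background.

Let $\mathcal N=3\int\Phi\,dq^2$, and let $\phi$ be the fraction of this integral in a chosen bin. Integrating eq. (22) and using $|X_V|\le|Y_V|+|\Delta_V|$ gives

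$$
\boxed{\sqrt{\mathcal B(B\to K\nu\bar\nu)}\le\sqrt{\frac{6\,\mathcal B(B\to K\mu^+\mu^-)_{\rm bin}}{\beta_{\min}^3\,\phi}}+\sqrt{\mathcal N}\,|\Delta_V| .} \tag{23}
$$

## 5. Numerical Analysis of Branching Ratios

The numbers below follow by substitution into the formulas above. No fit is performed. Measured inputs are moved by two standard deviations in the unfavorable direction, so the limits carry no exact confidence level.

We use $s_W^2=0.2312$, $x_t=4.09$ and $\mu=5$ GeV. Then $\frac34(1-h_t)=0.540$, $\zeta=0.367$ and $\omega=0.037$.

With $\alpha_s=0.108$ and $\mu_m=m_t$, eq. (16) lowers 0.540 to 0.52. The value $X_{\rm SM}=1.462\,\lambda_0$ [4] then implies $Y_{\rm SM}=0.94\,\lambda_0$, in agreement with the direct calculation [16].

### 5.1 Constraint from $B_s\to\mu^+\mu^-$ on the Singlet

The brace in eq. (17) lies between 0.50 and 0.87 for all masses and mixings.

LHCb finds $\mathcal B(B_s\to\mu^+\mu^-)=(3.25\pm0.29)\times10^{-9}$, against $(3.66\pm0.14)\times10^{-9}$ in the SM [17]. The ratio is below 1.06. A new phase can relax the resulting limit on $|Y|^2$ by a factor 1.14 through the $B_s$ width difference [18], and by 1.092 through the efficiency [17]. Hence $|Y/Y_{\rm SM}|\le1.15$. Higgs exchange is suppressed by $m_{B_s}^2/M_H^2$ in this model.

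Equation (10) then requires $|U_{sb}|<10^{-3}$, even if the sign of $Y$ is reversed. For $|\lambda_0|\ge0.037$,

$$
\frac{\mathcal B(B\to K\nu\bar\nu)}{\mathcal B(B\to K\nu\bar\nu)_{\rm SM}}\le\left(\frac{0.94\times1.15+0.52+0.024}{1.46}\right)^2<1.24 . \tag{24}
$$

The same limit holds for $K^*$ and $X_s$, since only left-handed currents occur. Conversely, the value $2.4\times10^{-5}$ of [1] would require a $B_s\to\mu^+\mu^-$ rate about eight or more times the SM one.

### 5.2 Arbitrary Vector-Like Quarks

We use the bin $1.1<q^2<6\ {\rm GeV}^2$, where $\beta^3_{\min}>0.939$.

| Quantity | Input | Limit used |
|---|---|---|
| $\mathcal B(B^+\to K^+\mu^+\mu^-)_{\rm bin}$ | $(1.242\pm0.068)\times10^{-7}$ [19] | $\le1.38\times10^{-7}$ |
| $\mathcal N$ | $(2.87\pm0.10)\times10^{-3}/1.462^2$ [4] | $\sqrt{\mathcal N}\le0.038$ |
| $\phi$ | 0.29, from the spectrum in [4] | $\ge0.27$ |
| $\lvert\lambda_0^L-\lambda_0^R\rvert$ | $0.0414\pm0.0008$, from tree-level decays [4] | $\le0.043$ |

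The last line assumes that right-handed charged currents do not raise this combination beyond the quoted limit. We make two further assumptions about the $Z$ couplings.

- We take $|a_\sigma|\le1$. This holds if $U^\sigma_{ss}+U^\sigma_{bb}$ is within 0.3 of its SM value.
- We take $\sum_\sigma(|U^\sigma_{sb}|+|U^\sigma_{sd}U^\sigma_{db}|)\le3\times10^{-3}$. By eq. (10), this allows a tree amplitude seven times $Y_{\rm SM}$, and so leaves room for large cancellations.

We keep the larger, leading-order coefficient 0.540. Equations (19) and (20) give

$$
|\Delta_V|\le0.0263+0.23\,\theta_s\theta_b . \tag{25}
$$

The first term of eq. (23) is at most $1.81\times10^{-3}$. For any set of VLQs above 1 TeV we obtain

$$
\mathcal B(B^+\to K^+\nu\bar\nu)\le7.9\times10^{-6}\,(1+3.2\,\theta_s\theta_b)^2 . \tag{26}
$$

The Belle II central value would need $\theta_s\theta_b>0.22$, that is, mixing of order one.

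In the regime $v\ll M_{\rm VLQ}$, eq. (21) removes the dependence on $\theta_s\theta_b$:

$$
\Delta_V=0.54\,\lambda_0-0.87\,U^L_{sb}-0.08\,U^R_{sb}-0.21\,\Omega .
$$

The tree-level top widths give $\mathcal B(t\to qZ)\simeq0.46\,|U^u_{qt}|^2$, to which right-handed couplings only add. The limits $2.4\times10^{-4}$ for $q=c$ and $1.7\times10^{-4}$ for $q=u$ [20] imply $|U^u_{ct}|<0.023$ and $|U^u_{ut}|<0.020$. Later limits are stronger.

We allow $|U^u_{tt}-1|\le0.2$. We also allow deviations of 0.03 in the $u,c$ block; all terms containing $V_{cb}$ or $V_{ub}$ then sum to less than 0.002. Thus

$$
|\Omega|\le0.975\times0.023+0.225\times0.020+0.043\times0.2+0.002<0.04 .
$$

This gives $|\Delta_V|<0.035$. Up to terms of order $v^4/M_{\rm VLQ}^4$,

$$
\boxed{\mathcal B(B^+\to K^+\nu\bar\nu)<1.0\times10^{-5}.} \tag{27}
$$

## 6. Conclusion

At one loop, the difference between the neutrino and axial muon coefficients in any VLQ model is given by the box diagrams of eq. (15). Every penguin cancels from it, however large the Yukawa couplings.

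For the down-type singlet, this replaces the divergent amplitude of [1] by the finite relation (17) and limits the enhancement of $B\to K\nu\bar\nu$ to 24%. Completing the Higgs loop also removes the upper mass limit of [2].

For general VLQs we obtained the bounds (26) and (27). Fits that model the charm loop and fix the boxes to their SM values can give narrower ranges, but our bounds need neither assumption. They do require a standard lepton and gauge sector and the coupling limits of Section 5.2. We have not computed $C_9$, or $X$ and $Y$ separately, at one loop, since the bounds do not depend on them.

The Belle II result lies 1.9 standard deviations above eq. (27), so it does not yet exclude these models. If its central value is confirmed, heavy vector-like quarks alone cannot account for it.

## Appendix. Dirac Algebra and Loop Integrals

In four dimensions,

$$
\gamma^\nu\gamma^\alpha\gamma^\mu P_\sigma\otimes\gamma_\nu\gamma_\alpha\gamma_\mu P_f=(10+6\eta_\sigma\eta_f)\,\gamma^\mu P_\sigma\otimes\gamma_\mu P_f .
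$$

Reversing the order of the matrices in the second factor changes $+6$ to $-6$. Equation (7) follows from $k_\alpha k^\beta\to\frac14k^2\delta_\alpha^\beta$, $\mathcal H=-\mathcal M$, and

$$
\int\!\frac{d^4k}{(2\pi)^4}\frac1{(k^2-m^2)(k^2-M^2)^2}=-\frac{i\,h(m^2/M^2)}{16\pi^2M^2}. \tag{A1}
$$

For the $Z\gamma$ box we take $d=4-2\varepsilon$, anticommuting $\gamma_5$ and $\overline{\rm MS}$ subtraction. The evanescent operator is

$$
\Gamma^{\nu\alpha\mu}P_\sigma\otimes\Gamma_{\nu\alpha\mu}P_f-6\eta_\sigma\eta_f\,\gamma^\mu P_\sigma\otimes\gamma_\mu P_f,
$$

where $\Gamma$ is the antisymmetrized product of three Dirac matrices. The integral replacing (A1) is

$$
\frac4d\int\!\frac{d^dk}{(2\pi)^d}\frac1{k^4(k^2-M_Z^2)}=\frac i{16\pi^2M_Z^2}\Big(\frac1\varepsilon+\frac32+\ln\frac{\mu^2}{M_Z^2}\Big). \tag{A2}
$$

For the Higgs loop, with $m_\chi=M_Z$, we define

$$
2\int\!\frac{d^dk}{(2\pi)^d}\frac{k^\mu k^\nu}{(k^2-M_D^2)(k^2-m_S^2)(k^2-m_{S'}^2)}=\frac{ig^{\mu\nu}}{16\pi^2}J_{SS'} .
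$$

The scalar propagators combine into a square. After Wick rotation,

$$
J_{HH}+J_{\chi\chi}-2J_{H\chi}=\frac12\int_0^\infty\!\frac{dt}{t+M_D^2}\left(\frac{M_H^2}{t+M_H^2}-\frac{M_Z^2}{t+M_Z^2}\right)^2 . \tag{A3}
$$

Replacing $t+M_D^2$ by $M_D^2$ and integrating gives eq. (18).
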